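\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Lmin}{\Lambda^{\min}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Removing sources: a short proof]{A short proof that sources can be removed from a higher-rank graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farthing and Webster that every row-finite
higher-rank graph $\Lambda$ embeds in a row-finite higher-rank graph $\Lbar$ with no
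sources in such a way that $C^*(\Lambda)$ is a full corner of $C^*(\Lbar)$. The paths
of $\Lbar$ are explicit triples, and $C^*(\Lbar)$ is realized inside
$C^*(\Lambda)\otimes\K$, where the corner can be read off. Local convexity is not
assumed.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} defined higher-rank graphs, or $k$-graphs, to provide a
common setting for graph $C^*$-algebras and the higher-rank Cuntz-Krieger algebras of
Robertson and Steger. A theorem of Farthing \cite{F} and Webster \cite{W} says that a
row-finite $k$-graph can always be enlarged to one with no sources without changing
the Morita equivalence class of its $C^*$-algebra. The purpose of this paper is to
give a short proof of that theorem.

One may picture a $k$-graph as a directed graph whose edges come in $k$ colors, with
rules for rewriting a path so that its colors appear in any prescribed order. The
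theory in \cite{KP} requires each vertex to receive a finite, nonzero number of edges
of each color. Raeburn, Sims and Yeend allowed sources, first for locally convex
graphs \cite{RSY1} and then in general \cite{RSY2}, at the price of more complicated
Cuntz-Krieger relations. For directed graphs, sources can be avoided by attaching an
infinite path, called a head, to each of them \cite{BPRS,DT}. When $k\geq2$, new edges
must also respect the rewriting rules, and this forces changes at other vertices.

Farthing solved this problem by prolonging the boundary paths of $\Lambda$ and gluing
the prolongations together with two equivalence relations. Her proof checks case by
case that the quotient is a $k$-graph, compares minimal common extensions and
exhaustive sets in the two graphs, embeds $C^*(\Lambda)$ using the gauge-invariant
uniqueness theorem for finitely aligned graphs, and identifies the corner by an
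induction. Robertson and Sims \cite{RS} streamlined the notation. Webster \cite{W}
records a problem, reported by Farthing, in one of her proofs for graphs that are not
locally convex. He proves the theorem for all row-finite graphs using a larger space
of boundary paths, and refers to \cite{F} for the category axioms and the
factorization property. The construction has been applied to simplicity \cite{RS} and
to Kumjian-Pask algebras \cite{CFH}, but it is still regarded as awkward to use
\cite[Remark~2.3]{BSW}.

Our proof runs in the opposite direction: we represent the new graph in terms of the
old algebra. We first attach a copy of $\N^k$ to \emph{every} vertex of $\Lambda$. The
resulting $k$-graph $\Gamma$ is a set of triples, with no identifications to make.
Next we write down a Cuntz-Krieger $\Gamma$-family in $C^*(\Lambda)\otimes\K$, and we
let $\Lbar$ consist of the paths whose operators are nonzero. The Cuntz-Krieger
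relations then force $\Lbar$ to have no sources, and the corner we want is just the
top left matrix entry. No boundary paths or exhaustive sets occur in the argument, and
the only uniqueness theorem needed is the original one of Kumjian and Pask for graphs
with no sources.

Several ingredients come from earlier work. The entries of our triples are the
quantities that Farthing's equivalence relation keeps track of, and our graph turns
out to be isomorphic to hers. Extending a Cuntz-Krieger family along a head by adding
copies of a subspace is the method of \cite[Lemma~1.2]{BPRS}. Davidson, Fuller and
Kakariadis \cite[Section~4.3]{DFK} dilate $C^*$-dynamical systems using a tail indexed
by $\N^k$ whose piece at $a$ depends only on the support of $a$, as ours does. The
projections $q_{v,a}$ below and their commutation rule are standard tools; compare
\cite{RSY2,DK}. What we add is the use of these projections both to define $\Lbar$ and
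to represent it, which makes the verifications listed above unnecessary.

Section~2 fixes notation and states the three facts that we quote. Section~3 contains
the whole proof. In Section~4, on which the proof does not depend, we describe $\Lbar$
combinatorially, compute examples and make the comparison with \cite{F}. Section~5
discusses the scope of the method.

\section{Preliminaries}

\begin{notation}
Fix $k\geq1$, and let $0\in\N$. The generators of $\N^k$ are $e_1,\dots,e_k$. We give
$\Z^k$ the coordinatewise order, and write $\vee$ and $\wedge$ for maximum and
minimum. Thus, for $a,n\in\N^k$, the equation $a\wedge n=0$ says that $a$ and $n$ have
disjoint supports. We write $\K$ for the compact operators on $\ell^2(\N^k)$, and
$\theta_{a,b}$ for the matrix unit taking the basis vector $\delta_b$ to $\delta_a$.
\end{notation}

\begin{definition}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
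$d:\Lambda\to\N^k$ that has the \emph{factorization property}: whenever
$d(\lambda)=m+n$, there is exactly one way to write $\lambda=\mu\nu$ with $d(\mu)=m$
and $d(\nu)=n$. Morphisms are called paths, objects are identified with the set
$\Lambda^0$ of paths of degree $0$, and $r,s$ denote range and source. A \emph{graph
morphism} is a degree-preserving functor.

Put $v\Lambda=r^{-1}(v)$ and $v\Lambda^n=v\Lambda\cap d^{-1}(n)$. We call $\Lambda$
\emph{row-finite} if every $v\Lambda^n$ is finite, and say that it has \emph{no
sources} if every $v\Lambda^n$ is nonempty.
\end{definition}

\begin{example}
For $m\in(\N\cup\{\infty\})^k$, the pairs $(a,b)\in\N^k\times\N^k$ with
$a\leq b\leq m$ form a $k$-graph $\Omega_{k,m}$, with $(a,b)(b,c)=(a,c)$ and
$d(a,b)=b-a$. We write $\Omega_k$ when every $m_i$ is infinite.
\end{example}

\begin{definition}[\cite{RSY2}]
Let $\Lambda$ be a row-finite $k$-graph. For $\lambda,\mu\in\Lambda$, let
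$\Lmin(\lambda,\mu)$ be the finite set of pairs $(\alpha,\beta)$ such that
$\lambda\alpha=\mu\beta$ and this path has degree $d(\lambda)\vee d(\mu)$. Call
$E\subseteq v\Lambda$ \emph{exhaustive} if each $\mu\in v\Lambda$ has
$\Lmin(\lambda,\mu)\neq\emptyset$ for some $\lambda\in E$. A \emph{Cuntz-Krieger
$\Lambda$-family} is a family of partial isometries $t_\lambda$, $\lambda\in\Lambda$,
in a $C^*$-algebra such that
\begin{itemize}
\item[(TCK1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(TCK2)] $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$;
\item[(TCK3)] $t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}t_\alpha t_\beta^*$
for all $\lambda,\mu$;
\item[(CK)] $\prod_{\lambda\in E}(t_v-t_\lambda t_\lambda^*)=0$ for each finite
exhaustive $E\subseteq v\Lambda$.
\end{itemize}
The algebra $C^*(\Lambda)$ is generated by a universal such family $\{s_\lambda\}$. By
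universality it carries the \emph{gauge action} $\gamma$ of $\T^k$, given by
$\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$.
\end{definition}

Relation (TCK3) has two immediate consequences. If $d(\lambda)=d(\mu)$, then
$s_\lambda^*s_\mu=\delta_{\lambda,\mu}s_{s(\lambda)}$. Also, for any $\lambda,\mu$,
the product $s_\lambda s_\lambda^*s_\mu s_\mu^*=\sum s_{\lambda\alpha}s_{\mu\beta}^*$
is self-adjoint, so the range projections $s_\lambda s_\lambda^*$ commute.

We quote the following three facts. The last two concern only graphs with no sources.

\begin{proposition}[{\cite[Proposition~2.12]{RSY2}}]\label{prop:nonzero}
If $\Lambda$ is a row-finite $k$-graph, then $s_v\neq0$ for all $v\in\Lambda^0$, and
hence $s_\lambda\neq0$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proposition}[{\cite[Appendix~B]{RSY2}}]\label{prop:KP}
Let $\Sigma$ be a row-finite $k$-graph with no sources. Partial isometries $t_\xi$,
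$\xi\in\Sigma$, form a Cuntz-Krieger $\Sigma$-family if and only if they satisfy the
relations of \cite{KP}:
\begin{itemize}
\item[(KP1)] the $t_u$, $u\in\Sigma^0$, are mutually orthogonal projections;
\item[(KP2)] $t_\xi t_\eta=t_{\xi\eta}$ when $s(\xi)=r(\eta)$;
\item[(KP3)] $t_\xi^*t_\xi=t_{s(\xi)}$ for all $\xi$;
\item[(KP4)] $t_u=\sum_{\xi\in u\Sigma^n}t_\xi t_\xi^*$ for all $u\in\Sigma^0$ and
$n\in\N^k$.
\end{itemize}
\end{proposition}

\begin{theorem}[Gauge-invariant uniqueness, {\cite[Theorem~3.4]{KP}}]\label{thm:giut}
Let $\Sigma$ be a row-finite $k$-graph with no sources, and let $\{T_\xi\}$ be a
Cuntz-Krieger $\Sigma$-family in a $C^*$-algebra $D$. Suppose that $T_u\neq0$ for all
$u\in\Sigma^0$, and that there is an action $\tau$ of $\T^k$ on $D$ with
$\tau_z(T_\xi)=z^{d(\xi)}T_\xi$ for all $z$ and $\xi$. Then the induced homomorphism
$C^*(\Sigma)\to D$ is injective.
\end{theorem}

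\section{Removing Sources}\label{sec:removing}

This section is devoted to the following result, which is Theorem~2.1 of \cite{F}
(Theorem~3.1 in the preprint).

\begin{theorem}\label{thm:main}
For every row-finite $k$-graph $\Lambda$ there are a row-finite $k$-graph $\Lbar$ with
no sources and an isomorphism $\iota$ of $\Lambda$ onto a subgraph of $\Lbar$ with the
following properties. Let $\{t_\xi:\xi\in\Lbar\}$ be the universal family in
$C^*(\Lbar)$, and let $A=C^*(\{t_{\iota(\lambda)}:\lambda\in\Lambda\})$. Then $A$ is a
full corner of $C^*(\Lbar)$, and $s_\lambda\mapsto t_{\iota(\lambda)}$ extends to an
isomorphism of $C^*(\Lambda)$ onto $A$.
\end{theorem}

Fix a row-finite $k$-graph $\Lambda$. We start with a graph that is in general too
large.

\begin{definition}
Let
\[
\Gamma=\{(a,\lambda,b)\in\N^k\times\Lambda\times\N^k:
a\leq b\text{ and }a\wedge d(\lambda)=0\}.
\]
Its vertices are the triples $(a,v,a)$ with $v\in\Lambda^0$, and we put
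\begin{align*}
r(a,\lambda,b)&=(a,r(\lambda),a), & (a,\mu,b)(b,\nu,c)&=(a,\mu\nu,c),\\
s(a,\lambda,b)&=(b,s(\lambda),b), & d(a,\lambda,b)&=d(\lambda)+b-a.
\end{align*}
\end{definition}

Think of $a_i$ as the number of steps already taken along a head of color $i$. The
condition $a\wedge d(\lambda)=0$ says that after such a step, no edge of $\Lambda$ of
that color may be used.

\begin{lemma}\label{lem:Gamma}
$\Gamma$ is a row-finite $k$-graph.
\end{lemma}

\begin{proof}
If $(a,\mu,b)$ and $(b,\nu,c)$ are composable, then
$a\wedge d(\nu)\leq b\wedge d(\nu)=0$, so $(a,\mu\nu,c)\in\Gamma$. Thus $\Gamma$ is a
subcategory of the countable category $\Lambda\times\Omega_k$, and $d$ is a functor. A
path with range $(a,v,a)$ and degree $n$ is determined by its middle entry, which lies
in $v\Lambda$ and has degree at most $n$. So there are finitely many such paths.

Let $d(a,\lambda,c)=m+n$. Suppose that $(a,\lambda,c)=(a,\mu,b)(b,\nu,c)$ and that the
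first factor has degree $m$. Since $(b-a)\wedge d(\nu)=0$, we have
$m\wedge d(\lambda)=(d(\mu)+b-a)\wedge(d(\mu)+d(\nu))=d(\mu)$. Therefore
\begin{equation}\label{eq:factor}
\lambda=\mu\nu,\qquad d(\mu)=m\wedge d(\lambda),\qquad b=a+m-d(\mu).
\end{equation}
These equations determine $\mu$, $\nu$ and $b$, which proves uniqueness.

For existence, define $\mu$, $\nu$ and $b$ by \eqref{eq:factor}. Then
\[
b-a=(m-d(\lambda))\vee0\quad\text{and}\quad d(\nu)=(d(\lambda)-m)\vee0 .
\]
Since $m\leq d(\lambda)+c-a$ and $a\leq c$, we get $a\leq b\leq c$. The two displayed
vectors have disjoint supports, and $a\wedge d(\lambda)=0$, so $a\wedge d(\mu)=0$ and
$b\wedge d(\nu)=0$. Hence $(a,\mu,b)$ and $(b,\nu,c)$ lie in $\Gamma$ and give the
required factorization.
\end{proof}

We will represent $\Gamma$ using the following elements of $C^*(\Lambda)$.

\begin{definition}
For $v\in\Lambda^0$, $1\leq i\leq k$ and $a\in\N^k$, put
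\[
p_{v,i}=\sum_{f\in v\Lambda^{e_i}}s_fs_f^*
\qquad\text{and}\qquad
q_{v,a}=s_v\prod_{i\,:\,a_i>0}(s_v-p_{v,i}).
\]
\end{definition}

The sums are finite, and are $0$ when empty. For fixed $v$, the $p_{v,i}$ are
commuting subprojections of $s_v$, and hence so are the $q_{v,a}$. Note that
$q_{v,0}=s_v$, and that $q_{v,b}\leq q_{v,a}$ when $a\leq b$.

\begin{lemma}\label{lem:commute}
If $a\wedge d(\lambda)=0$, then $q_{r(\lambda),a}\,s_\lambda=s_\lambda\,q_{s(\lambda),a}$.
\end{lemma}

\begin{proof}
Write $v=r(\lambda)$ and $w=s(\lambda)$. Suppose that $a_i>0$, so that
$e_i\vee d(\lambda)=d(\lambda)+e_i$. For each $\beta\in w\Lambda^{e_i}$, the path
$\lambda\beta$ factors uniquely as $f\alpha$ with $f\in v\Lambda^{e_i}$. So (TCK3)
gives
\[
p_{v,i}\,s_\lambda
=\sum_{f\in v\Lambda^{e_i}}\ \sum_{(\alpha,\beta)\in\Lmin(f,\lambda)}s_{f\alpha}s_\beta^*
=\sum_{\beta\in w\Lambda^{e_i}}s_{\lambda\beta}s_\beta^*
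=s_\lambda\,p_{w,i}.
\]
Since $s_vs_\lambda=s_\lambda s_w$, we can move $s_\lambda$ past each factor of
$q_{v,a}$ in turn.
\end{proof}

\begin{proposition}\label{prop:family}
The elements
\[
T_{(a,\lambda,b)}=s_\lambda\,q_{s(\lambda),b}\otimes\theta_{a,b},
\qquad(a,\lambda,b)\in\Gamma,
\]
of $C^*(\Lambda)\otimes\K$ are partial isometries satisfying \textup{(KP1)--(KP4)} for
$\Gamma$.
\end{proposition}

\begin{proof}
The elements $T_{(a,v,a)}=q_{v,a}\otimes\theta_{a,a}$ are mutually orthogonal
projections, which is (KP1). For $\xi=(a,\lambda,b)$, the relation
$s_\lambda^*s_\lambda=s_{s(\lambda)}$ gives
$T_\xi^*T_\xi=q_{s(\lambda),b}\otimes\theta_{b,b}=T_{s(\xi)}$. This is (KP3), and it
shows that $T_\xi$ is a partial isometry.

If $(a,\mu,b)$ and $(b,\nu,c)$ are composable, then $b\wedge d(\nu)=0$ and $b\leq c$.
So Lemma~\ref{lem:commute} gives
\[
s_\mu\,q_{s(\mu),b}\,s_\nu\,q_{s(\nu),c}
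=s_{\mu\nu}\,q_{s(\nu),b}\,q_{s(\nu),c}=s_{\mu\nu}\,q_{s(\nu),c},
\]
and (KP2) follows.

For (KP4), take $u=(a,v,a)$ and consider first $n=e_i$. If $a_i>0$, then the only path
in $u\Gamma^{e_i}$ is $(a,v,a+e_i)$, and its range projection is
$q_{v,a+e_i}\otimes\theta_{a,a}=T_u$. If $a_i=0$, then $u\Gamma^{e_i}$ consists of
$(a,v,a+e_i)$ and the paths $(a,f,a)$ with $f\in v\Lambda^{e_i}$. Their range
projections add up to $T_u$, because Lemma~\ref{lem:commute} gives
\[
q_{v,a+e_i}+\sum_{f\in v\Lambda^{e_i}}s_f\,q_{s(f),a}\,s_f^*
=q_{v,a}(s_v-p_{v,i})+q_{v,a}\,p_{v,i}=q_{v,a}.
\]
The case $n=0$ is trivial. If (KP4) holds for $n$, then substituting
$T_{s(\xi)}=\sum_{\eta\in s(\xi)\Gamma^{e_i}}T_\eta T_\eta^*$ into
$T_u=\sum_{\xi\in u\Gamma^n}T_\xi T_{s(\xi)}T_\xi^*$ and using the factorization
property gives (KP4) for $n+e_i$.
\end{proof}

Some of the $T_\xi$ may vanish. We obtain the graph we want by discarding those paths.

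\begin{definition}
Let $\Lbar=\{\xi\in\Gamma:T_\xi\neq0\}$, and let $\iota(\lambda)=(0,\lambda,0)$ for
$\lambda\in\Lambda$.
\end{definition}

\begin{lemma}\label{lem:Lbar}
The set $\Lbar$ is a row-finite $k$-graph with no sources, $\iota$ is an isomorphism
of $\Lambda$ onto a subgraph of $\Lbar$, and $\{T_\xi:\xi\in\Lbar\}$ is a
Cuntz-Krieger $\Lbar$-family.
\end{lemma}

\begin{proof}
By (KP3), a path of $\Gamma$ lies in $\Lbar$ exactly when its source does, so $\Lbar$
is closed under composition. By (KP2), every factor of a path in $\Lbar$, including
its range and its source, lies in $\Lbar$. Hence $\Lbar$ is a row-finite $k$-graph by
Lemma~\ref{lem:Gamma}. Relations (KP1)--(KP4) pass to $\Lbar$, since we have only
removed terms equal to zero. For $u\in\Lbar^0$ the left side of (KP4) is nonzero, so
the sum on the right is not empty. Thus $\Lbar$ has no sources, and
Proposition~\ref{prop:KP} shows that we have a Cuntz-Krieger family. Finally, $\iota$
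is an injective graph morphism into $\Gamma$, and its image lies in $\Lbar$ because
$T_{\iota(\lambda)}=s_\lambda\otimes\theta_{0,0}$ is nonzero by
Proposition~\ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lbar$ and $\iota$ as in Lemma~\ref{lem:Lbar}, and let
$B\subseteq C^*(\Lambda)\otimes\K$ be the $C^*$-algebra generated by the $T_\xi$. For
$z\in\T^k$, define a unitary $U_z$ on $\ell^2(\N^k)$ by $U_z\delta_a=z^{-a}\delta_a$,
and let $\tau_z=\gamma_z\otimes\Ad U_z$. Since $\gamma_z$ fixes each $q_{v,b}$ and
$U_z\theta_{a,b}U_z^*=z^{b-a}\theta_{a,b}$, we have $\tau_z(T_\xi)=z^{d(\xi)}T_\xi$.
The vertex projections $T_u$, $u\in\Lbar^0$, are nonzero by definition. By
Theorem~\ref{thm:giut}, $t_\xi\mapsto T_\xi$ extends to an isomorphism of $C^*(\Lbar)$
onto $B$, and we use it to identify these algebras.

Now $t_{\iota(\lambda)}=s_\lambda\otimes\theta_{0,0}$. So
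$A=C^*(\Lambda)\otimes\theta_{0,0}$, and $x\mapsto x\otimes\theta_{0,0}$ is the
required isomorphism of $C^*(\Lambda)$ onto $A$.

Let $P$ be the multiplier $1\otimes\theta_{0,0}$ of $C^*(\Lambda)\otimes\K$. Each of
$PT_\xi$ and $T_\xi P$ is either $T_\xi$ or $0$, so $P$ restricts to a projection in
the multiplier algebra of $B$. We have
\[
A\subseteq PBP\subseteq P(C^*(\Lambda)\otimes\K)P=A,
\]
so $A$ is the corner $PBP$.

If $u=(a,v,a)$ is a vertex of $\Lbar$, then $\eta=(0,v,a)$ has source $u$, so it lies
in $\Lbar$. Its range is $\iota(v)$, so $T_u=T_\eta^*T_{\iota(v)}T_\eta$. Thus the
ideal of $B$ generated by $A$ contains every $T_u$, and therefore every generator
$T_\xi=T_\xi T_{s(\xi)}$. Hence the corner is full.
\end{proof}

\section{Examples}

A path of $\Gamma$ belongs to $\Lbar$ exactly when its source does, so to compute
examples we need only know which vertices survive. This can be decided without
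mentioning $C^*(\Lambda)$.

\begin{proposition}\label{prop:vertices}
The vertex $(a,v,a)$ lies in $\Lbar$ if and only if there is a path
$\mu\in v\Lambda$ such that $d(\mu)_i=0$ and $s(\mu)\Lambda^{e_i}=\emptyset$ for every
$i$ with $a_i>0$.
\end{proposition}

\begin{proof}
Given such a path, Lemma~\ref{lem:commute} yields
$q_{v,a}s_\mu=s_\mu q_{s(\mu),a}=s_\mu\neq0$, so $q_{v,a}\neq0$. If there is no such
path, then every $\mu\in v\Lambda$ extends to a path of degree $d(\mu)\vee e_i$ for
some $i$ with $a_i>0$, and this extension begins with an element of $v\Lambda^{e_i}$.
So the finite set $E=\bigcup_{a_i>0}v\Lambda^{e_i}$ is exhaustive. Distinct edges of
one color have orthogonal ranges, so $q_{v,a}=\prod_{f\in E}(s_v-s_fs_f^*)$, which is
$0$ by (CK).
\end{proof}

\begin{example}[Directed graphs]
Let $k=1$ and $a\geq1$. The path $\mu$ in Proposition~\ref{prop:vertices} can only be
$v$, so $(a,v,a)$ survives exactly when $v$ receives no edges. The new edges are
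$(b,v,b+1)$ for these $v$ and all $b\geq0$. They form the heads used in
\cite{BPRS,DT}.
\end{example}

\begin{example}[The graphs $\Omega_{k,m}$]
Identify the vertices of $\Lambda=\Omega_{k,m}$ with the elements $v\leq m$ of
$\N^k$. Then $(a,v,a)$ survives exactly when $v_i=m_i$ for all $i$ with $a_i>0$. Each
point of $\N^k$ equals $v+a$ for exactly one such pair, and
$(a,(v,w),b)\mapsto(v+a,w+b)$ is an isomorphism of $\Lbar$ onto $\Omega_k$.
\end{example}

\begin{example}[A graph that is not locally convex]
As in \cite{F}, consider the $2$-graph with three vertices $v_0,v_1,v_2$ and two
further paths $f_1,f_2$, where $f_i$ has degree $e_i$, range $v_0$ and source $v_i$.
Every $(a,v_1,a)$ and every $(a,v_2,a)$ survives. The vertex $(a,v_0,a)$ survives if
$a_1=0$ (take $\mu=f_1$) or $a_2=0$ (take $\mu=f_2$), and not otherwise. So $\Lbar$
consists of two copies of $\Omega_2$ joined at their origins. Note that $v_0$ acquires
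new edges of both colors, although it already received one of each.
\end{example}

\begin{example}[Farthing's graph]
We show that $\Lbar$ is isomorphic to the $k$-graph $\Lambda_F$ constructed in
\cite{F}. A \emph{boundary path} of degree $d(x)$ is a graph morphism
$x:\Omega_{k,d(x)}\to\Lambda$ for which there is $n_x\in\N^k$, with $n_x\leq d(x)$,
such that $x(l)\Lambda^{e_i}=\emptyset$ whenever $n_x\leq l\leq d(x)$ and
$l_i=d(x)_i$. Every vertex is the range $x(0)$ of a boundary path, and attaching or
deleting an initial segment preserves boundary paths
\cite[Lemmas~2.10 and~2.11]{RSY2}. Proposition~\ref{prop:vertices} now gives
\begin{equation}\label{eq:boundary}
(b,w,b)\in\Lbar\iff b\wedge d(y)=0\text{ for some boundary path $y$ with }y(0)=w.
\end{equation}
Indeed, given $y$ take $\mu=y(0,n_y)$, and given $\mu$ take any boundary path $y$ that
begins with $\mu$.

The paths of $\Lambda_F$ are classes $[x;(m,n)]$, where $x$ is a boundary path and
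$m\leq n$ in $\N^k$. When $n\leq d(x)$, we read this symbol as $x(m,n)\in\Lambda$. The
degree is $n-m$, and the factorizations are $[x;(m,n)]=[x;(m,l)][x;(l,n)]$ for
$m\leq l\leq n$. Put
\[
\Phi[x;(m,n)]=\bigl(m-(m\wedge d(x)),\ x(m\wedge d(x),n\wedge d(x)),\ n-(n\wedge d(x))\bigr).
\]
This triple lies in $\Gamma$ and has degree $n-m$. Farthing's relation identifies two
symbols exactly when their degrees agree and the first two entries of their triples
agree, that is, when their triples are equal. So $\Phi$ is well defined and injective.
It respects factorizations, and hence composition.

Applying \eqref{eq:boundary} to the part of $x$ beyond $n\wedge d(x)$ shows that
$\Phi$ takes values in $\Lbar$. Conversely, given $(a,\lambda,b)\in\Lbar$, choose $y$
as in \eqref{eq:boundary} with $w=s(\lambda)$. Then
$(a,\lambda,b)=\Phi[\lambda y;(a,d(\lambda)+b)]$. Thus $\Phi$ is an isomorphism of
$\Lambda_F$ onto $\Lbar$ extending $\iota$, and Theorem~\ref{thm:main} holds for
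Farthing's graph itself.
\end{example}

\section{Additional questions}

Section~\ref{sec:removing} never applies relation (CK) to the family $\{s_\lambda\}$.
The same proof therefore shows that any $C^*$-algebra generated by nonzero partial
isometries satisfying (TCK1)--(TCK3) for a row-finite $k$-graph, and carrying a gauge
action, is a full corner in the $C^*$-algebra of a subgraph of $\Gamma$ with no
sources. Pangalela \cite{P}, for the Toeplitz algebra, and Bilich \cite{B}, for its
gauge-invariant quotients, have realized these algebras as $C^*$-algebras of
$k$-graphs in which sources are allowed. It would be interesting to know whether
removing the sources from their graphs gives these subgraphs of $\Gamma$.

Farthing asks in \cite{F} whether infinite receivers can be removed as well, as they
can for directed graphs \cite{DT}. Our argument does not answer this. Without
row-finiteness, $\Gamma$ is not row-finite and the sums defining $p_{v,i}$ need not
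converge in norm. One could try replacing them by increasing finite partial sums. The
difficulty would be to choose these for all vertices and colors at once so that some
form of Lemma~\ref{lem:commute} still holds.

\end{document}
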